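# Complete Classification of the Nonlinear Excitations of the 3D Gross–Pitaevskii Equation Bifurcating from the Second Excited Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all stationary states of the isotropically trapped 3D Gross–Pitaevskii equation that bifurcate from the linear level $\mu=7/2$. Up to symmetry there are exactly sixteen branches, five more than in the bifurcation diagram obtained by deflation, and we give their limiting profiles exactly. They include a pair of bent vortex rings and a narrow vortex star whose opening angle is fixed only at second order. We also prove that, near the linear limit, the spherical dark shell is spectrally stable and the other fifteen branches are unstable.

## I. Introduction

The Gross–Pitaevskii (GP) equation describes dilute Bose–Einstein condensates, together with their dark solitons, vortex lines and vortex rings [1]. Many of these structures arise at low density from eigenfunctions of the trap. When an eigenvalue is degenerate, the nonlinearity selects only certain eigenfunctions, and it is a basic problem to find all of them.

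In a spherical 3D trap, the first level to support vortex rings is $\mu=7/2$, of multiplicity six. Crasovan et al. [2] constructed vortex stars and parallel and perpendicular vortex rings numerically. Multiple rings, the dark shell and the ring dark soliton were studied numerically and perturbatively in [3–5]. The stability of the shell at low density was found in [4]. The most extensive survey known to us is that of Boullé, Charalampidis, Farrell and Kevrekidis [6], who used deflation to compute eleven branches issuing from this level, along with their spectra.

A numerical search cannot certify that its list is complete. This also applies to Wang's recent linear limit continuation, carried out in 2D [7]. Analytical bifurcation results are available for families of planar states [8,9], and exact branch counts for real solutions in a square or a cube [10]. We know of no complete count for the present problem. Here we provide one and decide the stability of every branch near the linear limit. No simulations are used, and all decimals are rounded values of explicit algebraic expressions.

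Section II reduces the problem to finite dimensions. Section III states the results and proves the classification, and Section IV lists open problems. The stability proof is in Appendix A.

## II. Theoretical Setup

Let $H=-\frac12\nabla^2+\frac12|\mathbf r|^2$ on $\mathbb R^3$. We seek $\phi$ in the domain $\mathcal D\subset H^2(\mathbb R^3)$ of $H$, equipped with the graph norm, such that
$$H\phi+|\phi|^2\phi=\mu\phi,\qquad \mu=\tfrac72+\epsilon. \tag{1}$$
The atom number is $N=\int|\phi|^2$. The symmetry group $\Gamma$ is generated by $O(3)$, constant phases and complex conjugation. A solution is *spectrally stable* if the Bogoliubov–de Gennes (BdG) operator
$$\mathcal L=\begin{pmatrix}H-\mu+2|\phi|^2&\phi^2\\-\bar\phi^2&-(H-\mu+2|\phi|^2)\end{pmatrix}$$
has real spectrum, and *unstable* otherwise.

**Lyapunov–Schmidt reduction.** Let $\Pi$ be the orthogonal projection onto $\ker(H-\frac72)$, and set $G=(H-\frac72)^{-1}(1-\Pi)$. Testing (1) with $\phi$ gives $\|\nabla\phi\|^2\le2\mu N$. Sobolev's inequality and (1) then give $\|\phi\|_{\mathcal D}=O(\sqrt N)$ for small $N$. For small $\epsilon$ and $N$, projecting (1) yields
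$$\|(1-\Pi)\phi\|_{\mathcal D}=O(\|\Pi\phi\|^3),\qquad \epsilon\|\Pi\phi\|^2=\int|\Pi\phi|^4+O(\|\Pi\phi\|^6).$$
Thus nonzero small solutions have $\epsilon>0$, and $u=\Pi\phi/\sqrt\epsilon$ lies in a fixed compact annulus.

The analytic implicit function theorem solves the complementary equation as $\phi=\sqrt\epsilon\,[u-\epsilon G(|u|^2u)+O(\epsilon^2)]$. Substituting into the action and dividing by $\epsilon^2$, we find that small solutions correspond exactly to critical points of a $\Gamma$-invariant function, real analytic in $(u,\epsilon)$:
$$\Phi_\epsilon(u)=-\|u\|^2+\tfrac12\int|u|^4-\epsilon S(u)+O(\epsilon^2),\qquad S(u)=\big(|u|^2u,\,G\,|u|^2u\big). \tag{2}$$
As $\epsilon\to0$, these points accumulate only at nonzero critical points of $\Phi_0$.

Near any orbit it suffices to study $\Phi_\epsilon$ on a normal slice. We call a critical orbit of $\Phi_0$ *nondegenerate* if the kernel of the Hessian is the tangent space of the orbit. In that case the implicit function theorem gives exactly one nearby critical orbit of $\Phi_\epsilon$, at distance $O(\epsilon)$.

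**Matrix form.** Put $g=2\mathbf r$. The eigenspace consists of the functions
$$Q_A\,e^{-r^2/2},\qquad Q_A=g^TAg-2\operatorname{tr}A,$$
where $A$ is a complex symmetric $3\times3$ matrix. Write $A=B+\sigma I$ with $\operatorname{tr}B=0$, and set
$$m=\operatorname{tr}B\bar B,\quad q=\operatorname{tr}B^2,\quad \tau=\operatorname{tr}B^2\bar B,\quad n=m+3|\sigma|^2 .$$
Let $\langle\cdot\rangle$ denote the mean over a standard Gaussian vector $g$. The squared $L^2$ norm of the eigenfunction is $8\pi^{3/2}n$, and the fourth power of its $L^4$ norm is $(\pi/2)^{3/2}\langle|Q_A|^4\rangle$.

For real $B$, the means of $(g^TBg)^j$ over the unit sphere, for $j=2,3,4$, are $\frac2{15}\operatorname{tr}B^2$, $\frac8{105}\operatorname{tr}B^3$ and $\frac4{105}(\operatorname{tr}B^2)^2$. The first four moments of $|g|^2$ are $3,15,105,945$. Hence, for real $A$,
$$\langle Q_A^4\rangle=36(\operatorname{tr}B^2)^2+96\sigma\operatorname{tr}B^3+180\sigma^2\operatorname{tr}B^2+369\sigma^4 .$$
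Polarization gives $\langle|Q_A|^4\rangle=3h$ for complex $A$, where
$$h=8m^2+4|q|^2+32\operatorname{Re}(\bar\sigma\tau)+40|\sigma|^2m+20\operatorname{Re}(\bar\sigma^2q)+123|\sigma|^4. \tag{3}$$
Therefore $\Phi_0$ is a positive multiple of $h-2\lambda n$, where $\lambda>0$ can be adjusted by rescaling $A$. At a critical point $\lambda=h/n$. The critical point equations are
$$\begin{aligned}(8m+20|\sigma|^2-\lambda)B+(4q+10\sigma^2)\bar B+8\big[\bar\sigma B^2+\sigma(B\bar B+\bar BB)\big]_0&=0,\\ 8\tau+20\sigma m+10\bar\sigma q+123|\sigma|^2\sigma&=3\lambda\sigma,\end{aligned} \tag{4}$$
where $[\cdot]_0$ denotes the traceless part.

## III. Analytical Results

Let $D=\operatorname{diag}(-1,-1,2)$, $E=\operatorname{diag}(1,-1,0)$ and $F=e_1e_2^T+e_2e_1^T$. Two cubics will appear:
$$\begin{aligned}P_1(x)&=16x^3+12x^2-24x-11,&&\text{with roots }\rho_{1,2,3}\approx-1.455935,\ -0.419555,\ 1.125490,\\ P_2(x)&=20x^3+42x^2-36x-31,&&\text{with roots }\gamma_{1,2,3}\approx-2.566068,\ -0.578349,\ 1.044417 .\end{aligned}$$
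Taking positive square roots, define
$$\begin{aligned}
A_1(\beta)&=I+\tfrac\beta2D+ivF,&& v^2=\frac{3\beta(3\beta^2+5\beta+5)}{4(1+3\beta)},\\
A_2(\beta)&=I+\tfrac\beta2D+\xi E+ivF,&& \xi^2=\frac{24\beta^2+4\beta-5}{16},\quad v^2=\frac{36\beta^2-12\beta+15}{16},\\
A_3&=I+\tfrac1{12}D+\xi E+i\big(\tfrac\eta2D+wE+vF\big),&& \eta^2=\tfrac{197}{90},\ \ \xi^2=\tfrac{113}{80},\ \ w=\tfrac{3\eta}{8\xi},\ \ v^2=\tfrac{297}{452}.
\end{aligned}$$
With $e=(1,i,0)^T/\sqrt2$, $0\le t\le1$ and $t'=1-t$, also define
$$B(t)=\sqrt t\;ee^T+\sqrt{t'/2}\;(\bar e\,e_3^T+e_3\bar e^{\,T}).$$
Its polynomial is $Q_{B(t)}=\frac12\sqrt t\,\zeta^2+\sqrt{t'}\,\bar\zeta g_3$, where $\zeta=g_1+ig_2$. Finally, let
$$t_*=1-\frac{26(6K-17)}{9(93K-203)}\approx0.8588,\qquad K=(4/3)^{11/2}. \tag{5}$$

**Theorem 1.** *There are $\epsilon_0,N_0>0$ with the following properties. For $-\epsilon_0<\epsilon\le0$, Eq. (1) has no solution with $0<N<N_0$. For $0<\epsilon<\epsilon_0$, such solutions form exactly sixteen $\Gamma$-orbits. They lie on continuous branches*
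$$\phi=\sqrt\epsilon\,\big[C_AQ_Ae^{-r^2/2}+O(\epsilon)\big],\qquad N=\frac{64(2\pi)^{3/2}}{3\,h/n^2}\,\epsilon+O(\epsilon^2),$$
*where $C_A>0$ is a constant and $A$ runs through Table I.*

**Theorem 2.** *For all sufficiently small $\epsilon>0$, branch 1 is spectrally stable and branches 2–16 are unstable.*

**Table I.** The last column matches states with the figures of [6] by symmetry and nodal shape.

| No. | $A$ | State | $h/n^2$ | Fig. of [6] |
|---|---|---|---|---|
| 1 | $I$ | spherical dark shell | 13.667 | 1(f) |
| 2 | $I-\rho_1D$ | two dark sheets | 13.841 | 1(a) |
| 3 | $I-\rho_2D$ | spheroidal dark shell | 13.003 | 1(c) |
| 4 | $I-\rho_3D$ | ring dark soliton | 8.886 | 1(d) |
| 5 | $E$ | crossed dark planes | 12 | 1(b) |
| 6 | $I+\frac{-31+i\sqrt{7874}}{114}D$ | parallel vortex rings | 7.713 | – |
| 7 | $A_1(\gamma_1)$ | vortex quadrupole | 7.718 | 3(d) |
| 8 | $A_1(\gamma_2)$ | perpendicular rings, prolate | 8.461 | – |
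| 9 | $A_1(\gamma_3)$ | perpendicular rings, oblate | 7.134 | – |
| 10 | $A_2(\rho_1)$ | vortex dipole | 8.779 | 3(b) |
| 11 | $A_2(\rho_3)$ | ring with two handles | 6.485 | 3(e) |
| 12 | $A_3$ | two bent vortex rings | 7.388 | – |
| 13 | $B(0)$ | vortex line and dark plane | 8 | 3(a) |
| 14 | $B(1/3)$ | vortex star | 8 | 3(c) |
| 15 | $B(t_*)$ | narrow vortex star | 8 | – |
| 16 | $B(1)$ | charge-two vortex line | 8 | 1(e) |

Rings of the types in rows 6, 8 and 9 go back to [2,3]. We have not found the bifurcations in rows 12 and 15 in the literature. The rows are pairwise inequivalent: $h/n^2$ separates them, except for rows 13–16, which are separated by the eigenvalues $t,t'/2,t'/2$ of $B\bar B$.

To prove Theorem 1 we solve (4), and then decide which solutions persist for $\epsilon>0$.

### A. Critical points with $\sigma\ne0$

Normalize $\sigma=1$ and write $B=X+iY$ with $X,Y$ real. Put $a=\operatorname{tr}X^2$, $b=\operatorname{tr}Y^2$, $c=\operatorname{tr}XY$, and
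$$8\alpha=12a+4b+30-\lambda,\qquad 8\beta=4a+12b+10-\lambda,\qquad\text{so that}\quad\alpha-\beta=a-b+\tfrac52. \tag{6}$$
Then (4) becomes
$$[3X^2+Y^2]_0+\alpha X+cY=0, \tag{7}$$
$$[XY+YX]_0+\beta Y+cX=0, \tag{8}$$
$$8\operatorname{tr}(X^3+XY^2)+30a+10b+123=3\lambda. \tag{9}$$
The imaginary part of the scalar equation in (4) follows from the matrix equation by phase invariance. There are three cases.

*(i) $X$ and $Y$ are linearly dependent.* If $B=0$, we obtain row 1, with $\lambda=41$. Otherwise $B$ is a complex multiple of a real matrix, which satisfies a quadratic equation by (7). After a rotation, $B=(s+is')D$. Since $[D^2]_0=D$, Eqs. (7) and (8) read
$$3s^2+s'^2+\alpha s+6ss'^2=0,\qquad s'(2s+\beta+6s^2)=0.$$

If $s'=0$, then $\alpha=-3s$ and $\lambda=72s^2+24s+30$. Equation (9) becomes $P_1(-s)=0$, giving rows 2–4.

If $s'\ne0$, then $\beta=-2s-6s^2$, and (6) turns the first equation into $s^2+s'^2+\frac52s=0$. Hence $\lambda=10-164s$, and (9) becomes $342s+93=0$. This is row 6.

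*(ii) $X$ and $Y$ are independent and commute.* We may take both diagonal, so that $I,X,Y$ is a basis of the diagonal matrices. Write $Y^2=\frac b3I+pX+p'Y$. Equations (7) and (8) give
$$3X^2=aI-(\alpha+p)X-(c+p')Y,\qquad XY=\tfrac c3I-\tfrac c2X-\tfrac\beta2Y.$$
Multiplication by $X$ and multiplication by $Y$ are traceless operators on the diagonal matrices. Hence $\alpha=-p-\frac32\beta$ and $p'=\frac c2$. Comparing coefficients in $(X^2)Y=X(XY)$ and $(XY)Y=X(Y^2)$ gives
$$c(4+3\beta+6p)=0,\qquad a=\tfrac32(\beta^2+c^2),\qquad b=\tfrac32c^2-3\beta p .$$
Now (6) reads $2p(1+3\beta)=-(3\beta^2+5\beta+5)$. It follows that $(1+3\beta)(4+3\beta+6p)=-11$, so $c=0$.

The relations $X^2=\frac{\beta^2}2I+\frac\beta2X$ and $XY=-\frac\beta2Y$ then force $X=\frac\beta2D$ and $Y=vE$, up to a permutation of the axes, with $2v^2=b=-3\beta p$. Equation (9) becomes
$$6\beta^3+27\beta^2+24\beta+93=(26+4\beta)b,$$
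which simplifies to $P_2(\beta)=0$. All three roots give $b>0$. A rotation by $\pi/4$ yields rows 7–9.

*(iii) $X$ and $Y$ do not commute.* Take $X=\operatorname{diag}(x_1,x_2,x_3)$. For $\{i,j,k\}=\{1,2,3\}$, Eq. (8) gives $(\beta-x_k)Y_{ij}=0$. We may assume $Y_{12}\ne0$ and $x_1\ne x_2$, so that $x_3=\beta$.

If also $Y_{13}\neq0$, then $x_2=x_3$ and $Y_{23}=0$. A rotation about the first axis fixes $X$ and removes $Y_{13}$, while (8) keeps $Y_{23}=0$. The case $Y_{23}\ne0$ is symmetric. Thus
$$X=\tfrac\beta2D+\xi E,\qquad Y=\tfrac\eta2D+wE+vF,\qquad \xi v\ne0 .$$
We use $DE=-E$, $DF=-F$, $EF+FE=0$ and $[E^2]_0=[F^2]_0=-D/3$. Equations (7) and (8) are then equivalent to
$$c=\eta,\qquad\alpha=3\beta,\qquad 3\xi^2+w^2+v^2=\tfrac94(3\beta^2+\eta^2),\qquad 4\xi w=9\beta\eta. \tag{10}$$
By definition, $c=\frac32\beta\eta+2\xi w=6\beta\eta$. Moreover, $3a+b=18\beta^2+6\eta^2$ and $\operatorname{tr}(X^3+XY^2)=-6\beta(\beta^2+\eta^2)$. With (6) and (9), we obtain
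$$\begin{gathered}\eta(6\beta-1)=0,\qquad P_1(\beta)+(16\beta+4)\eta^2=0,\\ 16\xi^2=24\beta^2+4\beta-5+12\eta^2,\qquad16(w^2+v^2)=36\beta^2-12\beta+15 .\end{gathered} \tag{11}$$
If $\eta=0$, then $w=0$ and $\beta$ is a root of $P_1$. The root $\rho_2$ gives $\xi^2<0$, and the other two give rows 10 and 11. If $\beta=\frac16$, we obtain row 12. All choices of signs are related by $\Gamma$.

### B. Critical points with $\sigma=0$

Here (4) reduces to $\tau=0$ and $4q\bar B=(\lambda-8m)B$. If $q\ne0$, then $B$ is real up to a phase and $\operatorname{tr}B^3=0$. This is row 5.

If $q=0$, we normalize $\lambda=8$ and are left with the set
$$\mathcal Z=\{\sigma=0,\ m=1,\ q=\tau=0\}.$$
The degeneracy of the quartic energy on $q=0$ is familiar from $d$-wave pairing [11]. The next lemma is a real-orthogonal counterpart of a known unitary normal form [12].

**Lemma.** *$\mathcal Z$ is the union of the orbits of $B(t)$, $0\le t\le1$.*

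*Proof.* Direct multiplication shows that $B(t)\in\mathcal Z$. Conversely, let $B\in\mathcal Z$. The matrices $R=\bar BB$ and $\bar R=B\bar B$ are Hermitian. The coefficient of $\theta$ in the Cayley–Hamilton identity for $B+\theta\bar B$ gives
$$B\bar R+BR+RB=B. \tag{12}$$
Multiplying on the left by $\bar B$ gives $R\bar R=R-R^2-\bar B^2B^2$, which is Hermitian. Thus $R$ and $\bar R$ commute.

Suppose $R=\bar R$. Then the real and imaginary parts of $B$ commute, so we may take $B$ diagonal. Since $\operatorname{tr}B=\operatorname{tr}B^2=0$, it is equivalent to
$$B_*=\operatorname{diag}(1,\omega,\omega^2)/\sqrt3,\qquad\omega=e^{2\pi i/3}.$$
This applies in particular to $B(1/3)$.

Otherwise, rotate the kernel of the antisymmetric matrix $R-\bar R$ to $e_3$. In the basis $(e,\bar e,e_3)$, the operators $R$ and $\bar R$ are diagonal. Their entries are $(r_1,r_2,r_3)$ and $(\tilde r_1,\tilde r_2,\tilde r_3)=(r_2,r_1,r_3)$, with $r_1\neq r_2$ and $r_1+r_2+r_3=1$. By $\bar RB=BR$ and (12), a nonzero entry $B_{ij}$ in this basis requires
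$$\tilde r_i=r_j,\qquad r_i+r_j+\tilde r_j=1 .$$
One of the first two columns is nonzero, so $r_3\in\{r_1,r_2\}$. After a half-turn about $e_1$ if necessary, $r_3=r_1$. The only possible nonzero entries are then $B_{12}$, $B_{31}$ and $B_{23}$. Since $B$ is symmetric, it is a linear combination of $B(0)$ and $B(1)$. A phase and a rotation about $e_3$ make both coefficients nonnegative. ∎

### C. Nondegeneracy of rows 1–12

For $\sigma\ne0$ it suffices to linearize (7)–(9), with $\lambda$ free, and to show that every solution is an infinitesimal rotation. Coordinate reflections split this linear problem into blocks.

*Diagonal states.* Let $X=\operatorname{diag}(x_k)$ and $Y=\operatorname{diag}(y_k)$, with rows 7–9 in the diagonal form of case (ii). The pair $(\delta X_{ij},\delta Y_{ij})$ is acted on by
$$M_k=\begin{pmatrix}\alpha-3x_k&c-y_k\\c-y_k&\beta-x_k\end{pmatrix}.$$
We need $M_k$ to be invertible if the state is symmetric about the $k$th axis, and nonzero otherwise.

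- In row 1, $M_k=-\frac18\operatorname{diag}(11,31)$. By spherical symmetry this covers all perturbations.
- In rows 2–4, $\beta=-6s^2-3s-\frac52$. Then $M_{1,2}=\operatorname{diag}(0,\beta+s)$ and $M_3=\operatorname{diag}(-9s,\beta-2s)$, with $\beta+s<0$ and $\beta-2s<0$.
- In row 6, $M_{1,2}$ have off-diagonal entry $s'(6s+1)\ne0$, and $\det M_3=-99s^2$.
- In rows 7–9, $M_{1,2}$ have off-diagonal entries $\mp v$. The first entry of $M_3$ is $-(24\beta^2+4\beta-5)/(2+6\beta)\ne0$.

It remains to treat diagonal perturbations. For axisymmetric states, the direction $E$ is a rotation of $F$ and is covered by $M_3$. In the direction $D$, rows 2–4 have $2s+\beta+6s^2=-s-\frac52\ne0$, and the roots of $P_1$ are simple. Row 6 is a transverse intersection of a line and a circle. Thus $\delta s=\delta s'=0$ in each case.

For rows 7–9, the eliminations in case (ii) remain valid to first order, because they divide only by nonzero quantities. They give $\delta c=0$. Since the roots of $P_2$ are simple, they also give $\delta\beta=\delta a=\delta b=0$. The relation for $X^2$ then gives $(2X-\frac\beta2I)\delta X=0$, so $\delta X=0$. The relation for $XY$, together with $\delta b=0$, gives $\delta Y=0$.

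*Rows 10–12.* For perturbations even under reflection of the third axis, an infinitesimal rotation about that axis makes $\delta X$ diagonal. Since $\xi v\ne0$, Eqs. (10) and (11) then hold to first order. Exactly one factor of $\eta(6\beta-1)$ vanishes, so the first line of (11) gives $\delta\beta=\delta\eta=0$. The remaining equations give $\delta\xi=\delta w=\delta v=0$.

On the odd perturbations $(\delta X_{13},\delta X_{23},\delta Y_{13},\delta Y_{23})$, the linearization is
$$M=\begin{pmatrix}3U&V\\V&U\end{pmatrix},\qquad U=\tfrac{3\beta}2I_2+\begin{pmatrix}\xi&0\\0&-\xi\end{pmatrix},\qquad V=\tfrac{3\eta}2I_2+\begin{pmatrix}w&v\\v&-w\end{pmatrix}. \tag{13}$$
Rotations provide two independent null vectors. In rows 10 and 11, $8\det U=6\beta^2-2\beta+\frac52>0$. In row 12, $\det U=-\frac{27}{20}$. Hence $M$ has rank exactly two.

*Row 5.* Here $\lambda=24$. Perturb by $(z_1+iz_2)D+(\sigma_1+i\sigma_2)I+Z$, with $Z$ off-diagonal. The quadratic part of $h-48n$ is
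$$-(192z_1\sigma_1+24\sigma_1^2)-(192z_2^2+64z_2\sigma_2+104\sigma_2^2)-32\operatorname{tr}(\operatorname{Im}Z)^2. \tag{14}$$
Its kernel consists of the real $Z$, which are infinitesimal rotations. The remaining directions are the phase and the nondegenerate amplitude direction.

Each of rows 1–12 therefore produces exactly one branch.

### D. Selection on the degenerate set

With $\lambda=8$, Eq. (3) gives
$$h-16n+8=8(m-1)^2+4|q|^2+32\operatorname{Re}(\bar\sigma\tau)+(40m-48)|\sigma|^2+20\operatorname{Re}(\bar\sigma^2q)+123|\sigma|^4. \tag{15}$$
At a point of $\mathcal Z$, the quadratic part is
$$8(\delta m)^2+4|\delta q|^2+32\operatorname{Re}(\bar\sigma\,\delta\tau)-8|\sigma|^2. \tag{16}$$
This is a nondegenerate form in $(\delta m,\delta q,\delta\tau,\sigma)$.

At $B=B(t)$, the variation $\delta B=B$ changes only $m$. For $z\in\mathbb C$, the variation $z\bar B$ gives $\delta m=0$ and $\delta q=2z$. The variation $zD$ gives $\delta m=\delta q=0$ and $\delta\tau=(1-3t)z$. So for $t\ne\frac13$, the set $\mathcal Z$ is locally a five-dimensional manifold, and the Hessian is nondegenerate in the normal directions.

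As usual for such critical manifolds [13], we eliminate the normal variables by the implicit function theorem. This leaves the function $\text{const}-\epsilon\,[S|_{\mathcal Z}+O(\epsilon)]$. Consequently, no branch emerges where $S|_{\mathcal Z}$ is noncritical. Exactly one emerges from each nondegenerate critical orbit of $S|_{\mathcal Z}$.

*Computation of $S$.* Let $\mathcal Y$ be the restriction of $Q_{B(t)}$ to $|g|=1$. Up to a constant independent of $t$,
$$|u|^2u=r^6e^{-3r^2/2}(Z_0+Z_2+Z_4+Z_6),$$
where $Z_l$ is the degree-$l$ spherical harmonic component of $|\mathcal Y|^2\mathcal Y$. The critical point equation $\Pi(|u|^2u)=u$ makes $Z_2$ a fixed multiple of $\mathcal Y$, and $Z_0=\frac8{105}\tau=0$. Thus, up to a positive factor and an additive constant,
$$S=G_4\|Z_4\|^2+G_6\|Z_6\|^2 .$$
Here $\|\cdot\|^2$ is the mean square on the sphere, and $G_l>0$ is the expectation of $G$ in $r^6e^{-3r^2/2}$ at angular momentum $l$.

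The spherical mean of $\sin^{2j}\theta\cos^{2k}\theta$ is $2^jj!\,(2k-1)!!/(2j+2k+1)!!$. It gives
$$\sum_l\|Z_l\|^2=\frac{720}{13!!}\Big(t^3+3t^2t'+\tfrac{18}5tt'^2+t'^3\Big)=\frac{720}{13!!}\Big(1+\tfrac35tt'^2\Big).$$
To isolate $Z_6$, restrict the polynomial $Q^2\bar Q$ to the complex cone $g\cdot g=0$, parametrized by $(\zeta,\bar\zeta,g_3)=(x^2,-y^2,xy)$. This removes the lower harmonics and leaves
$$\tfrac18\Big[2t\sqrt{t'}\,x^{11}y+\sqrt t\,(t-8t')\,x^8y^4-4\sqrt{t'}\,(t-2t')\,x^5y^7+4t'\sqrt t\,x^2y^{10}\Big].$$
By Schur's lemma, the spherical norm is proportional to the $SU(2)$-invariant norm of binary forms. In the latter, the monomials $x^{12-j}y^j$ are orthogonal with squared norms $\binom{12}j^{-1}$. Fixing the constant with $\zeta^6$ gives
$$\|Z_6\|^2=\frac{720}{13!!}\cdot\frac{\mathcal P(t)}{495},\qquad \mathcal P=t^3+159t^2t'+144tt'^2+40t'^3.$$

Put $\vartheta=1-G_6/G_4$. Up to an additive constant, $S$ is a positive multiple of $297tt'^2-\vartheta\mathcal P$. Since $d\mathcal P/dt=6(1-3t)(4t'+13t)$,
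$$\frac{dS}{dt}=C\,(1-3t)\big[(99-8\vartheta)t'-26\vartheta t\big],\qquad C>0. \tag{17}$$

To find $\vartheta$, expand in the radial eigenfunctions $r^lL_j^{l+1/2}(r^2)e^{-r^2/2}$, on which $H-\frac72$ equals $2j+l-2$. We use
$$\int_0^\infty x^ke^{-sx}L_j^k(x)\,dx=\frac{\Gamma(j+k+1)}{j!}\,\frac{(s-1)^j}{s^{j+k+1}}$$
and its $s$-derivative, at $s=2$. Up to a common factor, and with $(\cdot)_j$ the rising factorial,
$$G_4=\sum_{j\ge0}\frac{(11/2)_j}{j!\,4^j}\,\frac{(11-2j)^2}{j+1}=72K-\frac{1352}9,\qquad G_6=\frac{143}4\sum_{j\ge0}\frac{(15/2)_j}{j!\,4^j\,(j+2)}=\frac{40K}3+16 .$$
Both sums follow by integrating or differentiating the binomial series. Hence $\vartheta=(66K-187)/(81K-169)\approx0.596$. The only zeros of (17) in $[0,1]$ are $\frac13$ and the number $t_*$ of (5). Both are simple, and $S''(\frac13)<0$.

For $0<t<1$, the orbit of $B(t)$ is four-dimensional, because $B(t)$ has three distinct nonzero eigenvalues. For $t\ne\frac13$, the simple eigenvalue $t$ of $B\bar B$ is a coordinate transverse to the orbits. This part of $\mathcal Z$ therefore produces exactly one branch, row 15.

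The orbit of $B(1)$ is three-dimensional. A transversal to it in $\mathcal Z$ is $\sqrt{1-|z|^2}\,B(1)+zB(0)$ with $z\in\mathbb C$. On it, $S=S(1)-S'(1)|z|^2+O(|z|^4)$ with $S'(1)\ne0$. This gives exactly one branch, row 16. The same argument at $t=0$ gives row 13.

*The singular point $t=\frac13$.* Here we must exclude further branches with the same limiting profile as the star. The normal slice at $B_*$ has five diagonal directions. It also has three off-diagonal directions, one in each entry, with coordinates $L\in\mathbb R^3$.

The diagonal variation $z\bar B_*$ gives $\delta q=2z$ and $\delta\tau=\bar z/\sqrt3$. On the diagonal directions, (16) is therefore
$$8(\delta m)^2+16|z|^2+\tfrac{32}{\sqrt3}\operatorname{Re}(\sigma z)-8|\sigma|^2,$$
which is nondegenerate. Eliminating these variables leaves an analytic function $\Psi_0(L)+\epsilon\Psi_1(L,\epsilon)$, which we normalize by $\Psi_0(0)=0$. It has two properties.

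First, $\Psi_0\ge0$. Indeed, (15) is locally strictly concave in $\sigma$. Its value at a point that is critical in $\sigma$ is therefore at least its value at $\sigma=0$, which is $8(m-1)^2+4|q|^2$.

Second,
$$\Psi_1(L,\epsilon)=\Psi_1(0,\epsilon)+c_1(\epsilon)|L|^2+O(|L|^3),\qquad c_1(0)>0 .$$
The form of this expansion follows from the symmetries of $B_*$. The coordinate reflections act on the components of $L$ by three distinct nontrivial characters. A cyclic permutation of the axes, combined with a phase, permutes these components up to sign. The same symmetries make $L=0$ a critical point for every $\epsilon$.

For the sign of $c_1(0)$, move the curve $B(t)$ smoothly into the slice by elements of $\Gamma$. It consists of critical points of $\Phi_0$, so it defines a curve $L(t)$ with $L(\frac13)=0$ and $\Psi_1(L(t),0)=-S(t)$. Thus $2c_1(0)|L'(\frac13)|^2=-S''(\frac13)>0$.

Now suppose that critical points with $L\ne0$ and $\epsilon>0$ accumulate at $(0,0)$. The curve selection lemma [14] states that a point in the closure of a semianalytic set is the starting point of an analytic arc that otherwise lies in the set. It supplies an arc $(L(s),\epsilon(s))$ of such critical points. Pairing the critical point equation with $L'(s)$ gives
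$$0=\frac d{ds}\Psi_0(L(s))+\epsilon(s)\big[2c_1\,L\cdot L'+O(|L|^2|L'|)\big].$$
The first term is nonnegative for small $s>0$, because $\Psi_0(L(s))$ is analytic, nonnegative and zero at $s=0$. The second is positive, because $L\cdot L'/(|L||L'|)\to1$ along an analytic arc. This is a contradiction.

Row 14 is thus the only branch at $t=\frac13$. We have now treated a neighborhood of every nonzero critical point of $\Phi_0$, and compactness proves Theorem 1. ∎

### E. Geometry of branches 12 and 15

For row 12, $Y$ has eigenvalues $\eta$ and $-\frac\eta2\pm\sqrt{7/8}$, of signs $(+,+,-)$. Hence $\operatorname{Im}Q_A$ vanishes on an elliptic cone that does not contain the third axis. On this cone,
$$\operatorname{Re}Q_A=g^T\Big(I+X-\tfrac7{6\eta}Y\Big)g-6 .$$
The matrix here annihilates $e_3$, and its other eigenvalues are approximately $1.5\pm1.04$, both positive. Each ray of the cone therefore contains exactly one zero of $Q_A$, and zero is a regular value.

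By elliptic regularity, $\phi/\sqrt\epsilon$ converges in $C^1_{\rm loc}$. In any fixed sufficiently large ball, and for small $\epsilon$, the zero set of branch 12 thus consists of exactly two unknotted, unlinked vortex rings.

Two bent rings also appear in Fig. 3(f) of [6]. That branch was reported to end near $\mu=5.9$ and was interpreted as having no linear counterpart. Branch 12 shows that a pair of bent rings can emerge from the linear limit. We do not prove that the two branches are connected.

The limiting profile of branch 15 vanishes on four straight lines through the origin. One is the third axis. The other three make an angle $\arctan(2\sqrt{t'/t})\approx39^\circ$ with it, compared with $70.5^\circ$ for the usual star. The angular momentum per atom tends to $3t_*-1\approx1.58$, whereas that of the usual star vanishes.

## IV. Conclusions & Future Challenges

Exactly sixteen branches leave the second excited level of the isotropic 3D GP equation, and only the dark shell is spectrally stable at onset. The first-order solvability condition has a continuum of inequivalent solutions, from which the next order selects four. The profile of branch 15 is therefore invisible to first-order degenerate perturbation theory.

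Our results are local in $\mu$, and we have not estimated $\epsilon_0$. The profiles of Table I could serve as initial guesses for continuing the five additional branches to $\mu=6$. This would test whether any of them stabilizes, and whether branch 12 reaches the bent rings of [6]. The corresponding classification at $\mu=9/2$ remains open.

## Appendix A: BdG spectra near the linear limit

We prove Theorem 2. Write $\mathcal L=\mathcal L_0+\epsilon\mathcal V_\epsilon$, where $\mathcal L_0=\operatorname{diag}(H-\frac72,\frac72-H)$ is self-adjoint with integer eigenvalues of finite multiplicity. Since $\mathcal D\subset L^\infty$, the bounded operators $\mathcal V_\epsilon$ converge in norm to $\mathcal V_0$.

Set $\Lambda=3\lambda/8$. By degenerate perturbation theory [15], the eigenvalues of $\mathcal L$ near an integer $j$ are
$$j+\epsilon\nu/\Lambda+o(\epsilon),$$
where $\nu$ runs over the eigenvalues of the compression $T$ of $\Lambda\mathcal V_0$ to $\ker(\mathcal L_0-j)$. A single nonreal $\nu$ proves instability.

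**Rows 5, 6 and 12.** For $j=0$, the matrix $T$ describes the linearized Hamiltonian flow of $h-2\lambda n$.

- In row 5, the two binary forms in (14) have determinants of opposite signs, so one squared frequency is negative.
- In row 6, $\det M_3=-99s^2<0$ gives a saddle.
- In row 12, the flow on the block (13) is generated by a multiple of $\left(\begin{smallmatrix}V&U\\-3U&-V\end{smallmatrix}\right)$. This matrix is traceless of rank two. Its eigenvalues are therefore $0$, $0$ and $\pm(\operatorname{tr}V^2-3\operatorname{tr}U^2)^{1/2}=\pm\sqrt{11}/2$.

These three branches are unstable.

**The blocks $j=1,2$.** The upper component now lies in oscillator level $2+j$, and the lower one in level $2-j$. We use symmetry sectors with upper basis functions $p_ie^{-r^2/2}$ and a single lower one, $p_0e^{-r^2/2}$. The polynomials are normalized for the Gaussian of variance 2 in $g$. In the bases below all entries are real, and
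$$T=\begin{pmatrix}W&f\\-f^T&-d\end{pmatrix},$$
$$W_{ik}=2\langle|Q|^2\bar p_ip_k\rangle-\Lambda\delta_{ik},\qquad f_i=\langle Q^2\bar p_ip_0\rangle,\qquad d=2\langle|Q|^2|p_0|^2\rangle-\Lambda .$$
The entries follow from $\langle|\zeta|^{2k}\rangle=2^kk!$ and $\langle g_3^{2k}\rangle=(2k-1)!!$.

The center-of-mass mode $\big((z-\partial_z)\phi,\,-(z+\partial_z)\bar\phi\big)$ and its analogues along the other axes have eigenvalue exactly 1. Each $j=1$ sector below contains such a mode, so $\chi(\nu)=\det(\nu-T)/\nu$ is a polynomial there.

**Rows 2–4 and 7–11.** These have the form $A=\operatorname{diag}(k,k,\kappa)+\xi E+ivF$ with $2k+\kappa=3$. The $j=1$ sector odd in $g_3$ has $p_0=g_3/\sqrt2$ and
$$(p_1,\dots,p_4)=g_3\Big(\frac{|\zeta|^2-4}{\sqrt{32}},\ \frac{g_3^2-6}{\sqrt{48}},\ \frac{g_1^2-g_2^2}{\sqrt{32}},\ \frac{2ig_1g_2}{\sqrt{32}}\Big).$$
Put $\Sigma=\xi^2+v^2$ and $\Delta=\xi^2-v^2$. The matrix $W$ is symmetric, with $W_{14}=W_{24}=W_{34}=0$, and
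$$\begin{aligned}
W_{11}&=8k^2-2k\kappa+\tfrac72\kappa^2+4\Sigma-\Lambda,& W_{12}&=\tfrac{\sqrt6}8(8k^2+8k\kappa-5\kappa^2-4\Sigma),\\
W_{22}&=5k^2-\tfrac12k\kappa+\tfrac{51}8\kappa^2+\tfrac52\Sigma-\Lambda,& W_{13}&=\xi(8k+\kappa),\\
W_{33}&=4k^2+k\kappa+\tfrac74\kappa^2+6\Sigma+3\Delta-\Lambda,& W_{23}&=\tfrac{\sqrt6}2\xi(\kappa-2k),\\
W_{44}&=W_{33}-6\Delta,& d&=8k^2-4k\kappa+7\kappa^2+4\Sigma-\Lambda,
\end{aligned}$$
$$f=\Big(-2k^2+2k\kappa-\tfrac74\kappa^2+\Delta,\ \ \tfrac{\sqrt6}8(-8k^2-4k\kappa+5\kappa^2-4\Delta),\ \ 3\xi,\ \ 3v\Big)^T.$$
For the rows built from a root $\rho$ of $P_1$, we have $\Lambda=27\rho^2-9\rho+\frac{45}4$. For rows 7–9, $\Lambda=\frac94\gamma^2-3\gamma+\frac{15}4+9v^2$. We discard the decoupled function $p_3$ when $\xi=0$, and $p_4$ when $v=0$. The resulting polynomials are listed in Table II.

**Rows 13–16.** Here $\Lambda=3$. The threefold symmetry of $B(t)$ singles out the $j=1$ sector with $p_0=g_3/\sqrt2$ and
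$$(p_1,p_2,p_3)=\Big(\frac{\zeta(|\zeta|^2-8)}{\sqrt{128}},\ \frac{\zeta(g_3^2-2)}{\sqrt{32}},\ \frac{\bar\zeta^2g_3}8\Big).$$
In this sector,
$$W=\begin{pmatrix}-t'&-t'/2&0\\-t'/2&(2t'-3t)/4&3\sqrt{tt'/8}\\0&3\sqrt{tt'/8}&3t'/2\end{pmatrix},\qquad f=\begin{pmatrix}-\sqrt{tt'}\\\sqrt{tt'}\\3t'/\sqrt2\end{pmatrix},\qquad d=3t'-t,$$
so that
$$\chi=\nu^3+\big(2t'-\tfrac t4\big)\nu^2+\tfrac34t(5t'-t)\nu+\tfrac98t'(2t-t').$$
For row 14 this equals $\nu(\nu^2+\frac54\nu+\frac34)$, which has nonreal roots. Row 15 is included in Table II.

For row 13, take instead $p_0=\zeta/2$ and the upper functions $\bar p_1,\bar p_2$. Then $W$ is the leading $2\times2$ block above at $t=0$, while $f=(-1,1)^T/\sqrt2$ and $d=1$. This gives $\chi=\nu^2+\frac32\nu+\frac34$, which has nonreal roots.

For row 16, take $j=2$, $p_0=1$ and $p_1=\zeta^4/\sqrt{6144}$. Then $W=\frac34$, $d=1$ and $f^2=\frac32$. Hence $\det(\nu-T)=\nu^2+\frac14\nu+\frac34$, which again has nonreal roots.

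**Table II.** Coefficients are accurate to one unit in the last digit shown.

| Row | $\chi(\nu)$ | $\nu_0$ |
|---|---|---|
| 2 | $\nu^2+39.2\nu+592$ | |
| 3 | $\nu^2+6.77\nu+14.8$ | |
| 4 | $\nu^2+12.2\nu+71.9$ | |
| 7 | $\nu^3+25.5\nu^2+414\nu+1633$ | |
| 8 | $\nu^3+7.27\nu^2+9.47\nu+383$ | $0$ |
| 9 | $\nu^3-1.06\nu^2-1.80\nu-383$ | $-2$ |
| 10 | $\nu^4+72.5\nu^3+787\nu^2-1.613\times10^4\,\nu+1.816\times10^5$ | $5$ |
| 11 | $\nu^4+1.65\nu^3-147.7\nu^2-697\nu+6856$ | $-8$ |
| 15 | $\nu^3+0.068\nu^2-0.098\nu+0.250$ | $0.2$ |

The three quadratics have negative discriminant. In row 7, $\chi'$ has negative discriminant, so $\chi$ has only one real root.

A polynomial with only real roots $\nu_i$ satisfies Laguerre's inequality $\chi'^2-\chi\chi''=\chi^2\sum_i(\nu-\nu_i)^{-2}\ge0$ on the real line. In the last five rows, however, $\chi\chi''>10\chi'^2$ at $\nu_0$, throughout the stated coefficient ranges. Every polynomial in Table II therefore has a nonreal root, and branches 2–16 are unstable.

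**Row 1.** By local uniqueness, this branch can be taken real and radial. In each angular sector $(l,m)$, $\mathcal L$ is then a real operator, so its spectrum is symmetric under conjugation. The unperturbed eigenvalues are $\pm(2k+l-2)$ with $k\ge0$.

The perturbation has norm $O(\epsilon)$ uniformly in $l$. For small $\epsilon$, the spectrum thus lies in the discs of radius $\frac12$ about the integers, and each disc keeps its unperturbed number of eigenvalues. An eigenvalue that is alone in its disc is real. The only discs containing two eigenvalues are the following.

- For $l=0$, $j=0$ and for $l=1$, $j=\pm1$, one eigenvalue is exactly $j$ (the phase and center-of-mass modes). The other is therefore real.
- For $l=2$, $j=0$, the matrix $M_k=-\frac18\operatorname{diag}(11,31)$ is definite, so the two values of $\nu$ are real and distinct.
- For $l=0$, $j=2$, take $Q=|g|^2-6$, $p_0=1$ and $p_1=(|g|^4-20|g|^2+60)/\sqrt{1920}$. Then $W=\frac{537}{64}$, $d=\frac{117}8$ and $f^2=\frac{14415}{128}$. Since $(W+d)^2>529>4f^2$, the two values of $\nu$ are real and distinct. The case $j=-2$ follows by symmetry.

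In the last two cases the eigenvalues have different real parts for small $\epsilon$. They cannot form a conjugate pair, so both are real. This proves Theorem 2. ∎
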